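\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fw}{f^{\mathrm{WKB}}}
\DeclareMathOperator{\tr}{tr}

\title[Tunneling through rough barriers]{Tunneling from wells of any order\\ through rough barriers}
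\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the semiclassical asymptotics, at a fixed distance from the well, of the low-lying eigenfunctions of a one-dimensional Schrödinger operator whose potential is only locally integrable. The well may vanish to any order $\alpha\in(0,+\infty]$. The answer is the WKB expression divided by the square root of a Fredholm determinant with an explicit kernel. For finite $\alpha$, we deduce a necessary and sufficient condition for the uncorrected WKB formula to hold. The critical Hölder exponent of the barrier is $\frac12$. The corresponding results for the splitting in a symmetric double well follow.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{About the WKB formula under a barrier}

Let
\[
\mathscr{L}=-h^2\partial_x^2+V(x)
\]
act on $L^2(\R_+)$ with the Dirichlet condition, where $V\geq0$ has a well at $0$. The size of the tunneling effect between two such wells is governed by the values of the one-well eigenfunctions inside the barrier. One therefore wants to know these values up to a factor $1+o(1)$ as $h\to0$.

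For smooth non-degenerate wells, this program was carried out by Harrell \cite{Harrell} and, in any dimension, by Helffer and Sjöstrand \cite{HS}, see also \cite{Simon84}. Martinez and Rouleux \cite{MR88} treated degenerate wells of finite order. Recently, Guedes Bonthonneau, Morin and Raymond \cite[Theorem 1.2]{GMR} considered smooth potentials with $V(0)=0<V'(0)$. They proved that the normalized groundstate satisfies, for all $x>0$,
\begin{equation}\label{eq.GMR}
f(x)\sim\frac{V'(0)^{\frac13}}{2\sqrt\pi\,|\Ai'(z_1)|}\,\frac{e^{-S(x)/h}}{h^{\frac16}V(x)^{\frac14}}\,,\qquad S(x)=\int_0^x\sqrt{(V-\lambda_1)_+}\,,
\end{equation}
where $z_j$ denotes the $j$-th zero of the Airy function.

These formulas, like the Liouville--Green and Langer approximations \cite[Chapters 6 \& 11]{Olver}, come from an Ansatz whose error involves derivatives of $V$. Less is known outside this framework. Laurent and Léautaud \cite{LL} prove upper bounds for continuous potentials and lower bounds for $\mathscr{C}^1$ potentials, uniformly in the energy but with a loss $e^{o(1)/h}$. For flat wells, Bony and Popoff \cite{BP} obtain the eigenvalues and an $L^2$ approximation of the eigenfunctions.

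In this article we find the asymptotics with no regularity assumption, for wells of all orders and for excited states. We then characterize the potentials for which a formula such as \eqref{eq.GMR} is true.

\subsection{The setting and the results}

We write
\[
V^*(x)=\sup_{0<t\leq x}V(t)\,,\qquad V_*(x)=\inf_{t\geq x}V(t)\,,
\]
and we agree that $y^\infty=0$ for $y<1$ and $y^\infty=+\infty$ for $y>1$.

\begin{assumption}\label{hyp}
The function $V:(0,+\infty)\to(0,+\infty)$ is locally integrable, tends to $0$ at $0$, and $V_*(x)>0$ for all $x>0$. The well has an \emph{order} $\alpha\in(0,+\infty]$, in the sense that, for all positive $y\neq1$,
\[
\lim_{r\to0}\frac{V^*(ry)}{V(r)}=\lim_{r\to0}\frac{V_*(ry)}{V(r)}=y^\alpha\,.
\]
\end{assumption}

The last condition is a form of Karamata's regular (or rapid) variation \cite{BGT}. It holds if $V(x)\sim Ax^\alpha|\log x|^\beta$ at $0$, and it holds with $\alpha=\infty$ if $V(x)\sim e^{-1/x}$. The operator $\mathscr{L}$ is defined by its quadratic form. Much as in \cite{BP}, the width of the well is
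\[
\ell=\ell_h=\sup\{r>0: r^2V^*(r)\leq h^2\}\,.
\]
If $V(x)\sim Ax^\alpha$, then $\ell\sim(h^2/A)^{1/(\alpha+2)}$.

The \emph{model operator} is the Dirichlet realization of $-\partial_y^2+y^\alpha$ on $J$, where $J=(0,+\infty)$ if $\alpha<\infty$ and $J=(0,1)$ if $\alpha=\infty$. We denote its eigenvalues by $e_1<e_2<\cdots$ and its normalized eigenfunctions by $g_j$, taken positive near the right end of $J$. We set $\nu_{\infty,j}=j\pi$. For finite $\alpha$, we let $y_j=e_j^{1/\alpha}$ and we define $\nu_{\alpha,j}>0$ by
\begin{equation}\label{eq.nu}
2\nu_{\alpha,j}^2=y_j\,g_j'(y_j)^2+\int_{y_j}^{+\infty}\big(\sqrt{y^\alpha-e_j}\,g_j-g_j'\big)^2\dd y\,.
\end{equation}

Given an eigenvalue $\lambda$ of $\mathscr{L}$, we let
\[
q=\sqrt{(V-\lambda)_+}\,,\qquad S(x)=\int_0^xq\,.
\]
For $0\leq a<b<\infty$, let $B_{(a,b)}$ be the operator on $L^2(a,b)$ with kernel
\begin{equation}\label{eq.B}
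B(t,s)=\frac{q(t)-q(s)}{h}\,e^{-(S(t)-S(s))/h}\,\mathbf 1_{s<t}\,.
\end{equation}
It is Hilbert--Schmidt since $q\in L^2(a,b)$, so that we can define
\[
\cD_h(a,b)=\det\big(1+B_{(a,b)}^*B_{(a,b)}\big)\geq1\,.
\]
Finally, $x$ is a Lebesgue point of $V$ if $\int_{x-r}^{x+r}|V(t)-V(x)|\dd t=o(r)$. Almost every point is one, and so is every point of continuity.

\begin{theorem}\label{thm.main}
Under Assumption \ref{hyp}, let $j\geq1$. For $h$ small enough, $\mathscr{L}$ has a $j$-th eigenvalue $\lambda=\lambda_j$ below its essential spectrum, and $\lambda_j\sim e_jh^2\ell^{-2}$. Let $f$ be the associated normalized eigenfunction which is positive near $+\infty$. At every Lebesgue point $x>0$ of $V$, as $h\to0$,
\begin{equation}\label{eq.main}
f(x)=\nu_{\alpha,j}\,\frac{\sqrt h}{\ell}\,\frac{e^{-S(x)/h}}{V(x)^{\frac14}\sqrt{\cD_h(0,x)}}\,\big(1+o(1)\big)\,,
\end{equation}
and $hf'(x)\sim-\sqrt{V(x)}f(x)$. If moreover $V(t)=At^\alpha(1+\cO(t^\eta))$ at $0$ for some $A,\eta>0$, then
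\begin{equation}\label{eq.eigenvalue}
\lambda_j=e_jA^{\frac2{\alpha+2}}h^{\frac{2\alpha}{\alpha+2}}\big(1+\cO(h^{\frac{2\eta}{\alpha+2}})\big)\,.
\end{equation}
\end{theorem}

Our second result says when the determinant can be absorbed in the usual constant. Let $\alpha<\infty$. By the classical Liouville--Green theorem at infinity \cite[Chapter 6]{Olver}, the limit
\[
\kappa_{\alpha,j}=\lim_{y\to+\infty}y^{\frac\alpha4}\,g_j(y)\exp\int_0^y\sqrt{(s^\alpha-e_j)_+}\dd s
\]
exists in $(0,+\infty)$. The WKB prediction for $f$ is then
\[
\fw(x)=\kappa_{\alpha,j}\,\frac{\sqrt h}{\ell}\,\frac{e^{-S(x)/h}}{V(x)^{\frac14}}\,.
\]
With $S_0(x)=\int_0^x\sqrt V$, we measure the roughness of $V$ by
\[
\Omega_h(a,b)=\frac1{h^2}\iint_{a<s<t<b}\Big(\sqrt{V(t)}-\sqrt{V(s)}\Big)^2e^{-2(S_0(t)-S_0(s))/h}\dd s\dd t\,.
\]

\begin{theorem}\label{thm.criterion}
Under Assumption \ref{hyp} with $\alpha<\infty$, let $j\geq1$ and let $x>0$ be a Lebesgue point of $V$. Then $\limsup_{h\to0}f(x)/\fw(x)\leq1$, and the following are equivalent:
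\begin{enumerate}[\rm(i)]
\item $f(x)\sim\fw(x)$ as $h\to0$;
\item $\displaystyle\lim_{R\to+\infty}\limsup_{h\to0}\Omega_h(R\ell_h,x)=0$.
\end{enumerate}
Assume in addition that $V(t)\sim At^\alpha$ at $0$ and that $V$ is bounded on $(0,x]$. Write $V(t)=t^\alpha m(t^{1+\frac\alpha2})$ and $T=x^{1+\frac\alpha2}$. Then {\rm(i)} and {\rm(ii)} are equivalent to
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item $\displaystyle\omega(\eps):=\int_0^{T-\eps}|m(\tau+\eps)-m(\tau)|^2\dd\tau=o(\eps)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

Condition (iii) means that $m$ belongs to the little Besov space $b^{1/2}_{2,\infty}(0,T)$. Note that (ii) and (iii) do not depend on $j$. In terms of more familiar classes, they give the following.

\begin{corollary}\label{cor}
Under Assumption \ref{hyp} with $\alpha<\infty$, we have $f(x)\sim\fw(x)$ at a Lebesgue point $x>0$ in each of these cases:
\begin{enumerate}[\rm(a)]
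\item $V$ is locally Lipschitz on $(0,x]$ and $|tV'(t)|\leq CV(t)$ almost everywhere on this interval. This includes the case when $V$ is Lipschitz on $[0,x]$ and $V'(0)>0$.
\item $V(t)=t^\alpha U(t)$, where $U(0)>0$ and $U$ is Hölder continuous on $[0,x]$ with exponent $\theta>\frac12$.
\end{enumerate}
Both statements are optimal in the Hölder scale, already for linear wells:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item For each $\theta\in(0,\frac12]$, there is a $\theta$-Hölder potential satisfying Assumption \ref{hyp}, with $V(t)=t$ on $[0,1]$, such that, for all $x\geq3$,
\[
\log\frac{\fw(x)}{f(x)}\asymp h^{2\theta-1}\,.
\]
\item There is a potential satisfying Assumption \ref{hyp}, smooth on $(0,+\infty)$, Hölder continuous on $[0,+\infty)$ with every exponent less than $1$, with $V'(0)=1$, for which $f(x)\sim\fw(x)$ fails at every $x>0$.
\end{enumerate}
\end{corollary}

For $\alpha=1$, we have $e_j=|z_j|$, $g_j(y)=\Ai(y+z_j)/|\Ai'(z_j)|$, and
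\[
\kappa_{1,j}=\frac1{2\sqrt\pi\,|\Ai'(z_j)|}\,.
\]
When $V'(0)>0$, we also have $\sqrt h/\ell\sim V'(0)^{\frac13}h^{-\frac16}$. Thus \cite[Theorem 1.2]{GMR} is contained in Corollary \ref{cor}(a) and in \eqref{eq.eigenvalue} with $\alpha=\eta=1$.

For flat wells, the determinant changes the order of magnitude even when $V$ is smooth. For instance, Proposition \ref{prop.flat} gives, for $V(x)=e^{-1/x}$,
\begin{equation}\label{eq.example}
f(x)\sim2j\pi^{\frac32}\sqrt{h|\log h|}\;V(x)^{-\frac14}e^{-S(x)/h}\,.
\end{equation}

\begin{remark}
Several earlier ideas are related to our proofs.
\begin{enumerate}[--]
\item The closest relative of Theorem \ref{thm.criterion} is the Szeg\H{o} theorem of Bessonov and Denisov \cite[Theorems 1 \& 2]{BD}. For diagonal canonical systems and Krein strings, they bound the entropy of the spectral measure from above and below in terms of a sum of oscillations of the coefficient, which is a discrete analogue of $\Omega_1$. In the notation of Section \ref{sec.2}, with $h=1$, their entropy function has the same derivative as $\log(-\phi\phi'e^{2S})$. The principle that such an oscillation controls the defect in the WKB formula is thus present in their work. Here the two-sided bounds are replaced by an identity, which holds down to the bottom of the well and which yields an equivalent even when the defect is large.
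\item Necessary and sufficient conditions for asymptotic integration as $x\to+\infty$, with no small parameter, are the subject of the Hartman--Wintner problem, see \cite{CS}.
\item Expressing solutions of differential equations by Fredholm determinants goes back to Jost and Pais \cite{JP}, see \cite{GM} for general semi-separable kernels. We have not seen the kernel \eqref{eq.B} or Proposition \ref{prop.identity} in the literature. The proof combines the completion of squares of linear-quadratic control \cite{Kalman} with a triangular factorization in the sense of Gohberg and Krein \cite{GK}.
\end{enumerate}
The eigenvalue asymptotics follow from a standard scaling argument, see \cite{BP} and the references therein. The new content concerns the eigenfunctions. We only discuss their leading term, and not the higher order approximations available for smooth potentials \cite{Olver,GMR}.
\end{remark}

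\subsection{Organization of the article}
Section \ref{sec.2} presents the determinant identity and the formula it gives for a well of arbitrary shape. All the statements on a single well are proved in Section \ref{sec.3}, which ends with the computation for smooth flat wells. Section \ref{sec.4} deals with double wells.

\section{Main insights}\label{sec.2}

\subsection{An exact WKB identity}

For a rough potential, the WKB Ansatz is not in the domain of $\mathscr{L}$, and Corollary \ref{cor} shows that it can be far from the eigenfunction. So we use neither quasimodes in the barrier nor Agmon estimates, and we compute the discrepancy exactly. In the next statement $h=1$, and $k\otimes k$ denotes the operator $u\mapsto\langle u,k\rangle k$.

\begin{proposition}\label{prop.identity}
Let $(a,b)$ be a bounded interval, let $q\in L^2(a,b)$ be real, and let $S$ be a primitive of $q$. Let $\phi$ be a real solution of $\phi''=q^2\phi$ such that $\phi(b)\neq0$ and $p=-\phi'(b)/\phi(b)>0$. Let $B$ be given by \eqref{eq.B} with $h=1$, and let
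\[
k(s)=\frac{p-q(s)}{\sqrt{2p}}\,e^{-(S(b)-S(s))}\,.
\]
Then
\[
\det\big(1+B^*B+k\otimes k\big)=e^{-2(S(b)-S(a))}\left(1+\frac1{2p\,\phi(b)^2}\int_a^b(q\phi-\phi')^2\right).
\]
\end{proposition}

Neither $q'$ nor $1/q$ appears here. This is why roughness and turning points need no special treatment.

\subsection{Wells of arbitrary shape}

Let $(\lambda,f)$ be a real eigenpair of $\mathscr{L}$ such that $V>\lambda$ near $+\infty$. We denote by $\phi$ the solution on $[0,+\infty)$ of
\[
h^2\phi''=q^2\phi
\]
which coincides with $f$ near $+\infty$. It equals $f$ on every half-line where $V\geq\lambda$, and it is affine on every interval where $V\leq\lambda$. Since $f$ is in the form domain, $\phi\phi'$ is integrable, and an integration of $(\phi\phi')'$ gives
\begin{equation}\label{eq.energy}
-h^2\phi(t)\phi'(t)=\int_t^{+\infty}\big(h^2\phi'^2+q^2\phi^2\big)>0\,.
\end{equation}
We choose the sign of $f$ so that $\phi$ is positive. It is then decreasing and convex. We let
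\[
\cN(a)=\left(\frac1{2h}\int_a^{+\infty}(q\phi-h\phi')^2\right)^{\frac12}.
\]
By \eqref{eq.energy},
\begin{equation}\label{eq.tail}
\cN(t)^2\leq-h\phi(t)\phi'(t)\,.
\end{equation}
The following result does not use Assumption \ref{hyp}, and it is not restricted to low energies.

\begin{proposition}\label{prop.general}
Let $V\geq0$ be locally integrable on $[0,+\infty)$, let $x>0$ be a Lebesgue point of $V$, let $\delta\in(0,x)$ and $E<V_*(x-\delta)$. As $h\to0$, uniformly with respect to the eigenpairs $(\lambda,f)$ with $\lambda\leq E$ and to $a\in[0,x-\delta]$,
\[
f(x)\sim\cN(a)\,\frac{e^{-(S(x)-S(a))/h}}{\sqrt{q(x)\,\cD_h(a,x)}}\,,\qquad hf'(x)\sim-q(x)f(x)\,.
\]
\end{proposition}

The integral $\cN(0)$ carries no exponential weight. A crude approximation of $f$ inside the well is therefore enough to evaluate it. This is the only place where the order of the well enters the proof of Theorem \ref{thm.main}.

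\subsection{Estimating the determinant}

We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$. Theorem \ref{thm.criterion} relies on three elementary facts.

\begin{lemma}\label{lem.det}
Let $0\leq a<c<b$, and let $\Gamma:L^2(a,c)\to L^2(c,b)$ be the operator with kernel \eqref{eq.B}. Then
\begin{gather}
1+\|B_{(a,b)}\|_2^2\leq\cD_h(a,b)\leq\exp\|B_{(a,b)}\|_2^2\,,\label{eq.HS}\\
1\leq\frac{\cD_h(a,b)}{\cD_h(a,c)\,\cD_h(c,b)}\leq\exp\|\Gamma\|_2^2\,.\label{eq.split}
\end{gather}
If $V\geq2\lambda$ on $(a,b)$, then
\begin{equation}\label{eq.Omega}
\Omega_h(a,b)\leq\|B_{(a,b)}\|_2^2\leq16\,\Omega_{2h}(a,b)\,.
\end{equation}
\end{lemma}

We will cut the interval $(0,x)$ at $c=R\ell$, with $R$ large. The factor coming from the well turns $\nu_{\alpha,j}$ into $\kappa_{\alpha,j}$. The factor coming from the barrier tends to $1$ exactly when (ii) holds.

\begin{remark}\label{rem.Holder}
In the setting of Theorem \ref{thm.main}, suppose that $V$ is $\theta$-Hölder on $[a,b]$, with $a>0$. There, $|B(t,s)|\leq Ch^{-1}|t-s|^\theta e^{-c|t-s|/h}$. Hence $B=B_{(a,b)}$ satisfies $\|B\|_2^2=\cO(h^{2\theta-1})$ and, by the Schur test, $\|B\|=\cO(h^\theta)$. Consequently $\log\cD_h(a,b)=\|B\|_2^2\,(1+\cO(h^{2\theta}))$ and, for all $N\geq0$,
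\[
\log\cD_h(a,b)=\sum_{n=1}^{N}\frac{(-1)^{n-1}}n\tr\big((B^*B)^n\big)+\cO\big(h^{2(N+1)\theta-1}\big)\,.
\]
Thus $\lfloor\frac1{2\theta}\rfloor$ explicit integrals determine $\cD_h(a,b)$ up to a factor $1+o(1)$.
\end{remark}

\section{Analysis of the single well}\label{sec.3}

\subsection{Proof of the determinant identity}

We use the following standard properties of the regularized determinant $\det_2$, see \cite[Chapter 9]{SimonTI}. If $X$ and $Y$ are Hilbert--Schmidt, then
\[
{\det}_2\big((1+X)(1+Y)\big)={\det}_2(1+X)\,{\det}_2(1+Y)\,e^{-\tr(XY)}\,.
\]
If $X$ has no non-zero eigenvalue, then $\det_2(1+X)=1$. If $X$ is trace class, then $\det_2(1+X)=\det(1+X)e^{-\tr X}$.

A Volterra operator $K$ with a square integrable kernel is quasinilpotent, and so is $K^*$. Therefore, for such a $K$ and for $X$ trace class,
\begin{equation}\label{eq.factor}
1+X=(1+K^*)(1+K)\quad\Longrightarrow\quad\log\det(1+X)=\tr X-\|K\|_2^2\,.
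\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.identity}]
We let $X=B^*B+k\otimes k$ and
\[
\chi=q\phi-\phi'\in L^2(a,b)\,,\qquad N(t)=2p\,\phi(b)^2+\int_t^b\chi^2>0\,.
\]
Let $u\in L^2$ be real, and let $z=(z_1,z_2)$ be a real absolutely continuous solution, on an interval $[s,b]\subset[a,b]$, of
\[
z_1'=-qz_1+u\,,\qquad z_2'=-qz_2+qu\,.
\]
We associate with it the functions
\[
\xi=\phi z_2-\phi'z_1\,,\quad P=\frac{\xi^2}N-2z_1z_2\,,\quad v=qz_1-z_2\,,\quad\tilde v=\frac{\chi\xi}N-qz_1-z_2\,.
\]
Set $n=u-qz_1-z_2$. Using $\phi''=q^2\phi$ and $N'=-\chi^2$, we find, almost everywhere,
\[
\xi'=\chi n\,,\qquad\Big(\frac{\xi^2}N\Big)'=2n\frac{\chi\xi}N+\Big(\frac{\chi\xi}N\Big)^2,\qquad u^2+v^2-(2z_1z_2)'=n^2\,.
\]
Adding the last two relations gives
\begin{equation}\label{eq.square}
u^2+v^2+P'=(u+\tilde v)^2\,.
\end{equation}
At the point $b$ we have $\xi=\phi\,(z_2+pz_1)$, so that
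\[
P(b)=\frac{(pz_1(b)-z_2(b))^2}{2p}\,.
\]
We use \eqref{eq.square} twice.

First, let $u$ be arbitrary and let $z(a)=0$, that is,
\[
z(t)=\int_a^te^{-(S(t)-S(s))}\,\big(1,q(s)\big)\,u(s)\dd s\,.
\]
Then $v=Bu$, $P(a)=0$, $P(b)=\langle u,k\rangle^2$, and $\tilde v=Ku$, where $K$ has the square integrable Volterra kernel
\[
K(t,s)=\left(\frac{\chi(t)}{N(t)}\big(\phi(t)q(s)-\phi'(t)\big)-q(t)-q(s)\right)e^{-(S(t)-S(s))}\,\mathbf 1_{s<t}\,.
\]
Integrating \eqref{eq.square} over $(a,b)$, we get $\langle(1+X)u,u\rangle=\|(1+K)u\|^2$ for all real $u$. All the kernels being real, $1+X=(1+K^*)(1+K)$.

Second, fix $s\in(a,b)$, take $u=0$ and $z(s)=(1,q(s))$. On $(s,b)$ we then have $v=B(\cdot,s)$ and $\tilde v=K(\cdot,s)$. Moreover $P(b)=k(s)^2$ and $\xi(s)=\chi(s)$. Integrating \eqref{eq.square} over $(s,b)$, we get, for almost every $s$,
\[
\int_s^bB(t,s)^2\dd t+k(s)^2-\int_s^bK(t,s)^2\dd t=P(s)=-\frac{N'(s)}{N(s)}-2q(s)\,.
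\]
An integration with respect to $s$ yields
\[
\tr X-\|K\|_2^2=\log\frac{N(a)}{N(b)}-2\big(S(b)-S(a)\big)\,,
\]
and we conclude with \eqref{eq.factor}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.det}]
For $Y\geq0$ trace class, we have $1+\tr Y\leq\det(1+Y)\leq e^{\tr Y}$, which is \eqref{eq.HS}. Applied to $(1+X)^{-\frac12}Y(1+X)^{-\frac12}$, with $X\geq0$ trace class, this also gives
\begin{equation}\label{eq.mono}
\det(1+X)\leq\det(1+X+Y)\leq\det(1+X)\,e^{\tr Y}\,.
\end{equation}
On $L^2(a,c)\oplus L^2(c,b)$, we have $B_{(a,b)}=\left(\begin{smallmatrix}B_1&0\\ \Gamma&B_2\end{smallmatrix}\right)$, with $B_1=B_{(a,c)}$ and $B_2=B_{(c,b)}$. Taking the Schur complement of the block $1+B_2^*B_2$, we find
\[
\cD_h(a,b)=\det(1+B_2^*B_2)\,\det\big(1+B_1^*B_1+\Gamma^*(1+B_2B_2^*)^{-1}\Gamma\big)\,,
\]
and \eqref{eq.split} follows from \eqref{eq.mono}.

If $V\geq2\lambda$, then $\frac12\sqrt V\leq q\leq\sqrt V$. Since $q(t)^2-q(s)^2=V(t)-V(s)$, we get
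\[
\big|\sqrt{V(t)}-\sqrt{V(s)}\big|\leq|q(t)-q(s)|\leq2\big|\sqrt{V(t)}-\sqrt{V(s)}\big|\,.
\]
Moreover, $S(t)-S(s)$ lies between $\frac12(S_0(t)-S_0(s))$ and $S_0(t)-S_0(s)$. This gives \eqref{eq.Omega}.
\end{proof}

\subsection{The eigenfunction at a Lebesgue point}

In this subsection, we work under the assumptions of Proposition \ref{prop.general}, and all the limits are uniform in $\lambda\in[0,E]$. On $[x-\delta,+\infty)$, we have $f=\phi$ and $q\geq c$, where $c=\sqrt{V_*(x-\delta)-E}$.

\begin{lemma}\label{lem.Lebesgue}
We have $\phi(x)\leq e^{-c(x-t)/h}\phi(t)$ for all $t\in[x-\delta,x]$. Moreover, the function $\psi_h(s)=\phi(x+hs)/\phi(x)$ satisfies $\psi_h(s)-e^{-q(x)s}\to0$ in $\mathscr{C}^1_{\mathrm{loc}}(\R)$.
\end{lemma}

\begin{proof}
On $[x-\delta,+\infty)$, the function $(h\phi'+c\phi)e^{-ct/h}$ has derivative $h^{-1}(q^2-c^2)\phi\, e^{-ct/h}\geq0$, and it tends to $0$ at infinity. Hence $h\phi'+c\phi\leq0$, which is the first claim.

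Next, $\psi_h''=q(x+hs)^2\psi_h$, and $q(x+hs)^2-q(x)^2\to0$ in $L^1_{\mathrm{loc}}(\R)$ because $x$ is a Lebesgue point. We have $\psi_h(0)=1$ and $0<\psi_h\leq1$ on $\R_+$. The Taylor formula for $\psi_h(1)$ then gives
\[
0\leq-\psi_h'(0)\leq1+\int_0^1q(x+hs)^2\dd s=\cO(1)\,.
\]
From any sequence of pairs $(h,\lambda)$ with $h\to0$, we can thus extract one along which $\psi_h'(0)$ converges and $q(x)$ tends to some $q_0\geq c$. By the Gronwall lemma, $\psi_h$ converges in $\mathscr{C}^1_{\mathrm{loc}}$ to a solution of $\psi''=q_0^2\psi$. This solution equals $1$ at $0$ and is bounded on $\R_+$, so it is $e^{-q_0s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.general}]
Let $p=-h\phi'(x)/\phi(x)$. By Lemma \ref{lem.Lebesgue}, $p\sim q(x)$, which is the statement on $f'$. We apply Proposition \ref{prop.identity} on $(a,x)$ to $q/h$ and $p/h$. With $\rho=e^{-2(S(x)-S(a))/h}$, it reads
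\[
\widetilde\cD:=\det\big(1+B_{(a,x)}^*B_{(a,x)}+k\otimes k\big)=\rho\left(1+\frac{\cN(a)^2-\cN(x)^2}{p\,\phi(x)^2}\right).
\]
By \eqref{eq.tail}, $0\leq\cN(x)^2\leq p\,\phi(x)^2$. Hence $\rho\,\cN(a)^2/(p\,\phi(x)^2)$ lies between $\widetilde\cD-\rho$ and $\widetilde\cD$. Since $k\otimes k$ has rank one,
\[
1\leq\cD_h(a,x)\leq\widetilde\cD\leq(1+\|k\|^2)\,\cD_h(a,x)\,.
\]
We obtain the non-asymptotic estimate
\begin{equation}\label{eq.nonasymptotic}
1-\rho\leq\frac{\cN(a)^2\,e^{-2(S(x)-S(a))/h}}{p\,f(x)^2\,\cD_h(a,x)}\leq1+\|k\|^2\,.
\end{equation}
Here $\rho\leq e^{-2c\delta/h}$ and
\[
\|k\|^2\leq\frac1{2hp}\int_0^x(p-q(s))^2e^{-2(S(x)-S(s))/h}\dd s\,.
\]
The interval $(0,x-\delta)$ contributes $\cO(h^{-1}e^{-2c\delta/h})$. Since $(q(x)-q(s))^2\leq|V(x)-V(s)|$, the interval $(x-\delta,x)$ contributes at most
\[
C(p-q(x))^2+\frac Ch\int_0^\delta|V(x-r)-V(x)|\,e^{-2cr/h}\dd r\,.
\]
This tends to $0$, by an integration by parts and the definition of a Lebesgue point.
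\end{proof}

\subsection{Approximation inside the well}

From now on, Assumption \ref{hyp} is in force and $j$ is fixed. The dilation $x=\ell y$ transforms $\ell^2h^{-2}\mathscr{L}$ into
\[
-\partial_y^2+W_h\,,\qquad W_h(y)=\ell^2h^{-2}V(\ell y)\,.
\]

\begin{lemma}\label{lem.W}
For all positive $y\neq1$, both $(W_h)^*(y)$ and $(W_h)_*(y)$ tend to $y^\alpha$. In particular, $W_h(y)\to y^\alpha$ uniformly on $(0,R]$, for every $R\in J$.
\end{lemma}

\begin{proof}
Note that $\ell\to0$. Let $\theta>1$. By the definition of $\ell$, and since $V^*(\theta\ell)/V(\theta^2\ell)\to\theta^{-\alpha}<1$, we have, for small $h$,
\[
\theta^{-2}V(\ell/\theta)\leq h^2\ell^{-2}\leq\theta^2V^*(\theta\ell)\leq\theta^2V(\theta^2\ell)\,.
\]
For $\theta$ close to $1$, it follows that
\[
\theta^{-2}(y/\theta^2)^\alpha\leq\liminf_{h\to0}(W_h)_*(y)\leq\limsup_{h\to0}(W_h)^*(y)\leq\theta^2(\theta y)^\alpha\,,
\]
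and we let $\theta\to1$. The uniform convergence holds because $W_h$ lies between two monotone functions which have the same continuous limit.
\end{proof}

\begin{lemma}\label{lem.well}
For $h$ small enough, $\lambda_j$ exists, and $\mu_j:=\ell^2h^{-2}\lambda_j\to e_j$. Up to a sign, $g_{j,h}(y)=\sqrt\ell f(\ell y)$ converges to $g_j$ (extended by zero if $\alpha=\infty$) in $L^2(\R_+)$ and in $\mathscr{C}^1([0,R])$, for every $R\in J$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the min-max values of $-\partial_y^2+W_h$. Test functions in $\mathscr{C}_c^\infty(J)$ give $\limsup\mu_i\leq e_i$. The essential spectrum lies above $(W_h)_*(y)$ for every $y$, so its bottom tends to $+\infty$. Thus $\mu_1,\dots,\mu_j$ are eigenvalues for small $h$. The normalized eigenfunctions satisfy
\[
\|g_{i,h}'\|^2\leq\mu_i\,,\qquad\int_y^{+\infty}g_{i,h}^2\leq\frac{\mu_i}{(W_h)_*(y)}\,.
\]
From any sequence $h\to0$, we can therefore extract one along which the $\mu_i$ converge, and the $g_{i,h}$ converge in $L^2(\R_+)$ and locally uniformly, for all $i\leq j$. The limits form an orthonormal family in $H^1_0(J)$, and they solve the model equation on $J$. The $i$-th one is thus an eigenfunction of the model operator, with eigenvalue at most $e_i$. By induction on $i$, it is $\pm g_i$ and $\mu_i\to e_i$. The differential equation gives the convergence in $\mathscr{C}^1([0,R])$.
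\end{proof}

\begin{lemma}\label{lem.N}
We have $\cN(0)\sim\nu_{\alpha,j}\sqrt h/\ell$. There exists $y_*\in J$ such that $g_j(y_*)\neq0$ and, for small $h$, $\frac12\phi\leq f\leq2\phi$ on $[y_*\ell,+\infty)$. If $\alpha=\infty$, we also have $\phi'(0)^2\sim2(j\pi)^2\ell^{-3}$.
\end{lemma}

\begin{proof}
Let $\gamma_h(y)=\sqrt\ell\,\phi(\ell y)$ and $Q_h=\sqrt{(W_h-\mu_j)_+}$. Then $\gamma_h''=Q_h^2\gamma_h$ and, by \eqref{eq.tail},
\begin{equation}\label{eq.Nrescaled}
\frac{2\ell^2}h\,\cN(0)^2=\int_0^{+\infty}(Q_h\gamma_h-\gamma_h')^2\,,\qquad\int_R^{+\infty}(Q_h\gamma_h-\gamma_h')^2\leq2|\gamma_h\gamma_h'|(R)\,.
\end{equation}

Assume that $\alpha<\infty$, and let $R>y_j$. For small $h$, $\gamma_h=g_{j,h}$ on $[R,+\infty)$, so the Cauchy data of $\gamma_h$ at $R$ converge to those of $g_j$. Also, $Q_h\to\sqrt{(y^\alpha-e_j)_+}$ uniformly on $(0,R]$. Hence $\gamma_h$ converges in $\mathscr{C}^1([0,R])$ to the $\mathscr{C}^1$ function which equals $g_j$ on $[y_j,R]$ and is affine on $[0,y_j]$. In \eqref{eq.Nrescaled}, we let $h\to0$ and then $R\to+\infty$. Since $g_jg_j'$ tends to $0$ at infinity, we obtain the right-hand side of \eqref{eq.nu}. We can take $y_*=2y_j$.

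Assume now that $\alpha=\infty$, so that $g_j(y)=\sqrt2\sin(j\pi(1-y))$. We have no control on $W_h$ near $y=1$, and we use the monotonicity of $\gamma_h$ instead. Let $\eps>0$ be small, and then $h$ be small. The quotient $\rho=g_{j,h}/\gamma_h$ equals $1$ on $[1+\eps,+\infty)$ and satisfies
\[
(\gamma_h^2\rho')'=-(\mu_j-W_h)_+\,\gamma_h^2\rho\,.
\]
Since $\gamma_h$ is decreasing and $W_h\geq0$, we get $|\rho'(y)|\leq\mu_j\int_y^{1+\eps}|\rho|$ for $y\leq1+\eps$. Therefore, with constants depending only on $j$,
\[
\rho=1+\cO(\eps^2)\,,\qquad\rho'=\cO(\eps)\qquad\text{on }[1-\eps,+\infty)\,.
\]
In particular, $y_*=1-\eps$ is suitable for a fixed small $\eps$. With Lemma \ref{lem.well}, we deduce that
\[
\gamma_h(1-\eps)=\cO(\eps)+o(1)\,,\qquad|\gamma_h'(1-\eps)|=\sqrt2\,j\pi+\cO(\eps^2)+o(1)\,.
\]
On $(0,1-\eps)$, we have $Q_h=0$ and $\gamma_h'$ is constant. We use \eqref{eq.Nrescaled} with $R=1-\eps$, and we let $h\to0$ and then $\eps\to0$. Both $2\ell^2h^{-1}\cN(0)^2$ and $\gamma_h'(0)^2$ tend to $2(j\pi)^2$.
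\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Lemma \ref{lem.well} gives $\lambda_j\sim e_jh^2\ell^{-2}$. This tends to $0$, since $h^2\ell^{-2}\leq4V^*(2\ell)$. Hence Proposition \ref{prop.general} applies with $\delta=x/2$ and $a=0$, and $q(x)\to\sqrt{V(x)}$. With Lemma \ref{lem.N}, we get \eqref{eq.main} and the equivalent of $f'(x)$.

Assume that $V(t)=At^\alpha(1+\cO(t^\eta))$, and let $\ell_0=(h^2/A)^{1/(\alpha+2)}\sim\ell$. Consider $u(t)=\chi(t)g_j(t/\ell_0)$, where $\chi$ is a cutoff function with small support, equal to $1$ near $0$. Since $g_j$ and $g_j'$ decay exponentially,
\[
\|(\mathscr{L}-e_jh^2\ell_0^{-2})u\|\leq Ch^2\ell_0^{\eta-2}\|u\|\,.
\]
So there is a point of the spectrum within a distance $Ch^2\ell_0^{\eta-2}$ of $e_jh^2\ell_0^{-2}$. By Lemma \ref{lem.well}, applied up to the index $j+1$, this point is $\lambda_j$. This proves \eqref{eq.eigenvalue}.\qed

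\subsection{Proof of Theorem \ref{thm.criterion}}

Let $\cD^0(R)$ be the determinant on $(0,R)$ associated with $h=1$ and $q(y)=\sqrt{(y^\alpha-e_j)_+}$. By dilation, $\cD_h(0,R\ell)$ is the determinant on $(0,R)$ associated with $h=1$ and $Q_h$. The kernels converge uniformly, so that
\begin{equation}\label{eq.Dwell}
\lim_{h\to0}\cD_h(0,R\ell)=\cD^0(R)\,.
\end{equation}
Let us apply \eqref{eq.main} to the potential $t^\alpha$ at the point $1$. In this case $h=\ell^{1+\frac\alpha2}$, $f(1)=\ell^{-\frac12}g_j(1/\ell)$ and $\cD_h(0,1)=\cD^0(1/\ell)$. Comparing with the definition of $\kappa_{\alpha,j}$, we see that
\begin{equation}\label{eq.Dmodel}
\lim_{R\to+\infty}\cD^0(R)=\cD^0_\infty:=\nu_{\alpha,j}^2/\kappa_{\alpha,j}^2\,.
\end{equation}
For a general $V$, \eqref{eq.main} can now be written as
\begin{equation}\label{eq.ratio}
\left(\frac{\fw(x)}{f(x)}\right)^2\sim\frac{\cD_h(0,x)}{\cD^0_\infty}\,.
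\end{equation}

\subsubsection*{The upper bound, and the equivalence of {\rm(i)} and {\rm(ii)}}
Let $I_h(R)=\|B_{(R\ell,x)}\|_2^2$. We claim that, for fixed $R$ and small $h$,
\begin{equation}\label{eq.twosided}
\cD_h(0,R\ell)\,\big(1+I_h(R)\big)\leq\cD_h(0,x)\leq\cD_h(0,3R\ell)\,e^{C_\alpha I_h(R)}\,,
\end{equation}
where $C_\alpha$ depends only on $\alpha$. The lower bound follows from \eqref{eq.HS} and \eqref{eq.split}. The same estimates give
\[
\cD_h(0,x)\leq\cD_h(0,3R\ell)\exp\int_{3R\ell}^x\int_0^tB(t,s)^2\dd s\dd t\,.
\]
The region $s>R\ell$ contributes at most $I_h(R)$ to the integral. To treat the remaining region, fix $\theta<1$ with $\theta^2>(2/3)^\alpha$. By Lemma \ref{lem.W}, for $s<2R\ell$ and $t>3R\ell$, we have $V(s)\leq\theta^2V(t)$, and hence $q(s)\leq\theta q(t)$. Since $S$ is non-decreasing, we get
\[
0\leq B(t,s)\leq(1-\theta)^{-1}B(t,s+R\ell)\qquad\text{for }s<R\ell\,,\ t>3R\ell\,.
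\]
Thus the region $s<R\ell$ contributes at most $(1-\theta)^{-2}I_h(R)$, and \eqref{eq.twosided} is proved.

From \eqref{eq.Dwell}, \eqref{eq.Dmodel} and \eqref{eq.twosided}, we deduce that $\liminf\cD_h(0,x)\geq\cD^0_\infty$, and that $\cD_h(0,x)\to\cD^0_\infty$ if and only if
\begin{equation}\label{eq.I}
\lim_{R\to+\infty}\limsup_{h\to0}I_h(R)=0\,.
\end{equation}
By \eqref{eq.ratio}, this proves that $\limsup f(x)/\fw(x)\leq1$ and that (i) is equivalent to \eqref{eq.I}.

If $R^\alpha>2e_j$ and $h$ is small, then $V\geq2\lambda$ on $(R\ell,+\infty)$. Moreover $\ell_{2h}\leq2\ell_h$ for small $h$, because $(2\ell_h)^2V^*(2\ell_h)/h^2\to2^{2+\alpha}>4$. So \eqref{eq.Omega} gives
\[
\Omega_h(R\ell_h,x)\leq I_h(R)\leq16\,\Omega_{2h}\big(\tfrac R2\ell_{2h},x\big)\,,
\]
and \eqref{eq.I} is equivalent to (ii).

\subsubsection*{The equivalence of {\rm(ii)} and {\rm(iii)}}
Under the additional assumptions, $n=\sqrt m$ lies between two positive constants on $(0,T)$ and has a limit at $0$. In $\Omega_h$, we use the variables $\sigma=s^{1+\frac\alpha2}$ and $\tau=t^{1+\frac\alpha2}$. There are $c_1,c_2>0$ such that
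\[
c_1(\tau-\sigma)\leq2\big(S_0(t)-S_0(s)\big)\leq c_2(\tau-\sigma)\,.
\]
With $\zeta=(t/s)^{\frac\alpha4}\in[1,\tau/\sigma]$, we have
\begin{gather*}
\Big(\sqrt{V(t)}-\sqrt{V(s)}\Big)^2\dd s\dd t=\big(1+\tfrac\alpha2\big)^{-2}\big(\zeta n(\tau)-\zeta^{-1}n(\sigma)\big)^2\dd\sigma\dd\tau\,,\\
\zeta n(\tau)-\zeta^{-1}n(\sigma)=n(\tau)-n(\sigma)+\cO\Big(\frac{\tau-\sigma}\sigma\Big)\,.
\end{gather*}
The condition $s>R\ell$ becomes $\sigma>R_hh$, where $R_h\to A^{-\frac12}R^{1+\frac\alpha2}$. On this region, the square of the remainder contributes at most
\[
\frac C{h^2}\int_{R_hh}^{+\infty}\frac{\mathrm{d}\sigma}{\sigma^2}\int_0^{+\infty}\eps^2e^{-c_1\eps/h}\dd\eps\leq\frac{C'}{R_h}\,.
\]
For $c>0$, let
\[
F_c(h)=\frac1{h^2}\iint_{0<\sigma<\tau<T}|m(\tau)-m(\sigma)|^2e^{-c(\tau-\sigma)/h}\dd\sigma\dd\tau=\frac1{h^2}\int_0^T\omega(\eps)e^{-c\eps/h}\dd\eps\,.
\]
The region $\sigma<R_hh$ contributes $o(1)$ to $F_c(h)$: rescale both variables by $h$ and use dominated convergence, recalling that $m$ has a limit at $0$. Since $|m(\tau)-m(\sigma)|\asymp|n(\tau)-n(\sigma)|$, we obtain, for fixed $R\geq1$ and small $h$,
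\[
\Omega_h(R\ell,x)\leq CF_{c_1}(h)+\frac CR\,,\qquad F_{c_2}(h)\leq C\,\Omega_h(R\ell,x)+\frac CR+o(1)\,,
\]
with $C$ independent of $R$.

If (iii) holds, then $F_{c_1}(h)\to0$ and (ii) follows. Conversely, (ii) implies that $F_{c_2}(h)\to0$. Averaging the inequality $\omega(h)\leq2\omega(\eps)+2\omega(h-\eps)$ over $\eps\in(0,h)$, we find
\[
\frac{\omega(h)}h\leq\frac4{h^2}\int_0^h\omega(\eps)\dd\eps\leq4e^{c_2}F_{c_2}(h)\,,
\]
which gives (iii).\qed

\subsection{Proof of Corollary \ref{cor}}

(a) For $s<t\leq x$, the assumption gives
\[
\big|\sqrt{V(t)}-\sqrt{V(s)}\big|\leq\frac Cs\big(S_0(t)-S_0(s)\big)\,.
\]
Using $\eps=S_0(t)-S_0(s)$ as a variable instead of $t$, we get
\[
\Omega_h(R\ell,x)\leq\frac{C}{h^2\sqrt{V_*(R\ell)}}\int_{R\ell}^{+\infty}\frac{\mathrm{d}s}{s^2}\int_0^{+\infty}\eps^2e^{-2\eps/h}\dd\eps\leq\frac{C}{R\sqrt{(W_h)_*(R)}}\,.
\]
The right-hand side tends to $CR^{-1-\frac\alpha2}$, so (ii) holds.

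\smallskip
(b) Let $\beta=\frac2{\alpha+2}<1$, so that $m(\tau)=U(\tau^\beta)$. The increment $\Delta(\tau)=(\tau+\eps)^\beta-\tau^\beta$ is at most $\eps^\beta$, and its integral over $(0,T-\eps)$ is at most $\eps T^\beta$. Thus
\[
\omega(\eps)\leq C\int_0^{T-\eps}\Delta^{2\theta}\leq C\eps^{1+\beta(2\theta-1)}\,,
\]
so (iii) holds.

\smallskip
(c) We take $V(t)=t$ on $[0,1]$ and
\[
V(t)=1+c_\theta\sum_{n\geq1}2^{-n\theta}\sin(2^n\pi t)\qquad\text{for }t\geq1\,,
\]
with $c_\theta>0$ so small that $V\geq\frac12$ on $[1,+\infty)$. This Weierstrass function is $\theta$-Hölder. For $\eps\leq\frac12$, the Parseval formula gives
\[
\int_1^2|V(t+\eps)-V(t)|^2\dd t=2c_\theta^2\sum_{n\geq1}2^{-2n\theta}\sin^2(2^{n-1}\pi\eps)\geq c\,\eps^{2\theta}\,,
\]
where we kept one term with $2^n\eps\in[\frac12,1]$. On $[1,x]$, $q$ lies between two positive constants. With Remark \ref{rem.Holder}, we get
\[
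\log\cD_h(1,x)\sim\|B_{(1,x)}\|_2^2\asymp h^{2\theta-1}\,.
\]
By (a) and \eqref{eq.ratio}, $\cD_h(0,1)\to\cD^0_\infty$. For $s<1<t$, we have $|B(t,s)|\leq Ch^{-1}e^{-c(t-s)/h}$, so that $\|\Gamma\|_2=\cO(1)$ when we cut at $1$ in \eqref{eq.split}. The claim now follows from \eqref{eq.split} and \eqref{eq.ratio}.

\smallskip
(d) We take $V$ smooth and positive on $(0,+\infty)$, constant near infinity, with
\[
V(t)=t\left(1+\frac{\sin(\log^4t)}{|\log t|}\right)\qquad\text{near }0\,.
\]
Then $V'(0)=1$ and $V'(t)=\cO(\log^2t)$, which gives the Hölder regularity. Near $0$,
\[
m(\tau)=1+\frac{3\sin\Phi(\tau)}{2|\log\tau|}\,,\qquad\Phi(\tau)=\big(\tfrac23\log\tau\big)^4\,.
\]
Let $\tau_0\to0$, $L=|\log\tau_0|$ and $\eps=\tau_0L^{-3}$. On $[\tau_0,2\tau_0+\eps]$, we have $-\eps\Phi'\in[\frac13,1]$. Uniformly on $[\tau_0,2\tau_0]$,
\[
m(\tau+\eps)-m(\tau)=\frac3L\left(\sin\frac{\Phi(\tau+\eps)-\Phi(\tau)}2\,\cos\frac{\Phi(\tau+\eps)+\Phi(\tau)}2+o(1)\right).
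\]
The modulus of the sine is at least $\sin\frac16$. The phase of the cosine is monotone, with derivative of size $1/\eps$, and $\eps\ll\tau_0$. So the mean square of the cosine on $[\tau_0,2\tau_0]$ is bounded from below. For every $x>0$, we get $\omega(\eps)\geq c\tau_0L^{-2}=cL\eps$, and (iii) fails.\qed

\subsection{Smooth flat wells}

For the usual flat wells, the asymptotics can be written without a determinant.

\begin{proposition}\label{prop.flat}
Let $V\in\mathscr{C}^2(0,+\infty)$ satisfy Assumption \ref{hyp} with $\alpha=\infty$. Assume that $V'>0$ near $0$ and that $w=V/V'$ satisfies $w(t)\to0$ and $w'(t)\to0$ as $t\to0$. Let $r=r_h$ be the small solution of $w(r)^2V(r)=h^2$. Then $r\sim\ell$ and, for all $x>0$,
\[
f(x)\sim j\pi\sqrt{\frac{2\pi h\,w(r)}{r^3}}\;\frac{e^{-S(x)/h}}{V(x)^{\frac14}}\,,\qquad\cD_h(0,x)\sim\frac r{2\pi w(r)}\,.
\]
\end{proposition}

For $V(t)=e^{-1/t}$, we have $w(t)=t^2$ and $r\sim(2|\log h|)^{-1}$, which gives \eqref{eq.example}.

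\begin{proof}
Near $0$, we have $|w'|\leq\frac14$ and $w^2V$ is increasing, so $r$ is well defined. We write $w_h=w(r)=o(r)$. Integrating $(\log V)'=1/w$, we see that $V(r+w_hy)/V(r)\to e^y$ locally uniformly, and that
\begin{equation}\label{eq.majorant}
\frac{V(r+w_hy)}{V(r)}\leq\Big(1+\frac{|y|}4\Big)^{-4}\qquad\text{for }-\frac r{w_h}<y\leq0\,.
\end{equation}
For $\theta<1$, this gives $(\theta r)^2V(\theta r)/h^2=\cO(w_h^2/r^2)$, whereas $r^2V(r)/h^2\to+\infty$. Hence $r\sim\ell$ and $\lambda=o(V(r))$.

The function $\widetilde Q_h(y)=w_hq(r+w_hy)/h$ therefore tends to $e^{y/2}$ locally uniformly, and its square is bounded by the right-hand side of \eqref{eq.majorant} for $y\leq0$. In particular,
\[
S(r+w_hy)/h\to2e^{y/2}\,.
\]
The function $Z_h(y)=\phi(r+w_hy)/\phi(r)$ is a positive decreasing solution of $Z_h''=\widetilde Q_h^2Z_h$. As in Lemma \ref{lem.Lebesgue}, it converges in $\mathscr{C}^1_{\mathrm{loc}}$ to $Z/Z(0)$, where $Z(y)=K_0(2e^{y/2})$ and $K_0$ is the modified Bessel function. On $y\leq0$, the function $(1+|y|)\widetilde Q_h^2$ has an integrable majorant. The Gronwall lemma gives $Z_h(y)\leq C(1+|y|)$ there, and dominated convergence gives
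\[
Z_h'(-r/w_h)=Z_h'(0)-\int_{-r/w_h}^0\widetilde Q_h^2Z_h\longrightarrow\frac{Z'(-\infty)}{Z(0)}=-\frac1{2Z(0)}\,.
\]
This means that $\phi(r)\sim2w_h|\phi'(0)|Z(0)$.

Let $R>0$ and $a=r+Rw_h$. Controlling the tail of the integral by \eqref{eq.tail}, we obtain
\[
\cN(a)^2e^{2S(a)/h}\sim2hw_h\,\phi'(0)^2\,G(R)\,,\qquad G(R)=e^{4e^{R/2}}\int_R^{+\infty}\big(e^{y/2}Z-Z'\big)^2\dd y\,.
\]
Since $K_0(z)\sim-K_0'(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$, we have $G(R)\to\frac\pi2$ as $R\to+\infty$. Proposition \ref{prop.general} and Lemma \ref{lem.N} give
\begin{equation}\label{eq.flatR}
\sqrt{V(x)}\,f(x)^2e^{2S(x)/h}\,\cD_h(a,x)\sim4(j\pi)^2hw_hr^{-3}\,G(R)\,.
\end{equation}

It remains to bound $\cD_h(a,x)$. Let $M$ be the function $\frac12\log V$, expressed in the variable $\tau=S_0(t)$. For $t\in(a,x)$ and small $h$, we have $|M'|=|V'|/(2V^{3/2})\leq1/(2h)$. With $\sigma=S_0(s)$ and $\Delta=M(\tau)-M(\sigma)$,
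\[
\Big(\sqrt{V(t)}-\sqrt{V(s)}\Big)^2\dd s\dd t=4\sinh^2(\Delta/2)\dd\sigma\dd\tau\leq\Delta^2e^{(\tau-\sigma)/(2h)}\dd\sigma\dd\tau\,.
\]
By \eqref{eq.HS}, \eqref{eq.Omega} and the inequality $\|M(\cdot+\eps)-M\|_{L^2}\leq\eps\|M'\|_{L^2}$, we get
\[
0\leq\log\cD_h(a,x)\leq16\,\Omega_{2h}(a,x)\leq Ch\int_a^xV'^2V^{-\frac52}\dd t\,.
\]
Near $0$, the integrand is $w^{-2}V^{-\frac12}\leq-4(w^{-1}V^{-\frac12})'$. So the right-hand side is at most $Ce^{-R/2}+o(1)$. Letting $h\to0$ and then $R\to+\infty$ in \eqref{eq.flatR}, we obtain the equivalent of $f(x)$. That of $\cD_h(0,x)$ follows by comparison with \eqref{eq.main}.
\end{proof}

\section{Applications to tunneling}\label{sec.4}

\subsection{Double wells of any order}

Let $V$ satisfy Assumption \ref{hyp}, and let $b>0$ be a Lebesgue point of $V$. We consider the Dirichlet realization on $(0,2b)$ of
\begin{equation}\label{eq.double}
-h^2\partial_x^2+V\big(\min(x,2b-x)\big)\,,
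\end{equation}
and we denote its eigenvalues by $\Lambda_1<\Lambda_2<\cdots$. As before, $f$, $S$ and $\cD_h$ are associated with the one-well eigenvalue $\lambda=\lambda_j$.

\begin{proposition}\label{prop.gap}
For all $j\geq1$,
\[
\Lambda_{2j}-\Lambda_{2j-1}=4\nu_{\alpha,j}^2\,\frac{h^2}{\ell^2}\,\frac{e^{-2S(b)/h}}{\cD_h(0,b)}\,\big(1+o(1)\big)\,.
\]
If $\alpha<\infty$, the formula
\begin{equation}\label{eq.gapWKB}
\Lambda_{2j}-\Lambda_{2j-1}\sim4\kappa_{\alpha,j}^2\,h^2\ell^{-2}\,e^{-2S(b)/h}
\end{equation}
holds if and only if condition {\rm(ii)} of Theorem \ref{thm.criterion} holds at $x=b$.
\end{proposition}

For a smooth linear well and $j=1$, the prefactor in \eqref{eq.gapWKB} is equivalent to $(V'(0)h)^{\frac23}/(\pi\Ai'(z_1)^2)$, in agreement with \cite[Proposition 4.1]{GMR}.

\begin{proof}
We use the classical Wronskian argument, in a form which needs no regularity. By symmetry and Sturm oscillation, $\Lambda_{2j-1}$ and $\Lambda_{2j}$ are the $j$-th eigenvalues on $(0,b)$ with, respectively, the Neumann and the Dirichlet condition at $b$. Let $\Lambda$ be one of them, and let $u$ be a real eigenfunction, normalized in $L^2(0,b)$. The proof of Lemma \ref{lem.well} applies without change to $u$. For a suitable sign of $u$, and with $t_*=y_*\ell$ given by Lemma \ref{lem.N}, we thus have $u(t_*)/f(t_*)\to1$ and
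\[
I(t):=\int_0^tuf\longrightarrow1\qquad\text{uniformly for }t\in[b/2,b]\,.
\]
Moreover, $|I|\leq1$ on $[0,b]$. The two eigenvalue equations give
\begin{equation}\label{eq.Wronskian}
h^2(u'f-uf')=(\lambda-\Lambda)I\,.
\end{equation}
Dividing by $f^2$ and integrating, we find
\[
\frac{u(b)}{f(b)}=1+o(1)+\frac{\lambda-\Lambda}{h^2}\int_{t_*}^b\frac I{f^2}\,.
\]
We apply Lemma \ref{lem.Lebesgue} with $x=b$ and $\delta=b/2$. On $[t_*,b/2]$, we have $f\geq\frac12\phi(b/2)$, so $f(b)/f$ is exponentially small. On $[b/2,b]$, we set $t=b+hs$ and use dominated convergence. This gives
\[
\frac{f(b)^2}h\int_{t_*}^b\frac I{f^2}\longrightarrow\int_{-\infty}^0e^{2\sqrt{V(b)}\,s}\dd s=\frac1{2\sqrt{V(b)}}\,.
\]
Therefore
\[
\frac{u(b)}{f(b)}=1+o(1)+\Big(\frac12+o(1)\Big)Y\,,\qquad Y=\frac{\lambda-\Lambda}{h\sqrt{V(b)}\,f(b)^2}\,.
\]
In the Dirichlet case, $u(b)=0$ and $Y\to-2$. In the Neumann case, \eqref{eq.Wronskian} at $b$ and $hf'(b)\sim-\sqrt{V(b)}f(b)$ give $u(b)/f(b)=(1+o(1))Y$, so that $Y\to2$. We conclude that
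\[
\Lambda_{2j}-\Lambda_{2j-1}\sim4h\sqrt{V(b)}\,f(b)^2\,,
\]
and we apply Theorems \ref{thm.main} and \ref{thm.criterion}.
\end{proof}

\subsection{Adaptation to two-sided wells}

Let now $V$ be defined on $\R$. Assume that $V$ and $V(-\,\cdot)$ satisfy Assumption \ref{hyp} on $\R_+$, and that $V(\pm t)\sim A_\pm t^\alpha$ as $t\to0^+$, with $A_\pm>0$ and $\alpha<\infty$. The operators $\mathscr{L}$ and \eqref{eq.double} now act on $L^2(\R)$. We define $\ell$, $S$, $\cD_h$ and $\Omega_h$ on $\R_+$ by the same formulas as before. We let $(e_j,g_j)$ be the normalized eigenpairs of
\[
-\partial_y^2+y_+^\alpha+\frac{A_-}{A_+}\,y_-^\alpha\qquad\text{on }L^2(\R)\,,
\]
and we use them in the definitions of $\nu_{\alpha,j}$ and $\kappa_{\alpha,j}$.

\begin{proposition}\label{prop.twosided}
In this setting, formula \eqref{eq.main}, Theorem \ref{thm.criterion} and Proposition \ref{prop.gap} remain true. For $\alpha=1$, formula \eqref{eq.gapWKB} reads
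\[
\Lambda_{2j}-\Lambda_{2j-1}\sim\frac{A_-}{A_++A_-}\;\frac{(A_+h)^{\frac23}}{\pi\big(\Ai'(-e_j)^2+e_j\Ai(-e_j)^2\big)}\;e^{-2S(b)/h}\,.
\]
\end{proposition}

For $j=1$, this expresses the prefactor left implicit in \cite[Proposition 4.2]{GMR} in terms of the model eigenvalue.

\begin{proof}
The proof of Proposition \ref{prop.general} only uses the differential equation on $\R_+$, and not the boundary condition. The proof of Lemma \ref{lem.well} works on $\R$, with Lemma \ref{lem.W} and the tail estimate used on both sides. In the proof of \eqref{eq.Dmodel}, we replace $t^\alpha$ by the two-sided model potential. In \eqref{eq.Wronskian}, we take $I(t)=\int_{-\infty}^tuf$, with $u$ normalized on $(-\infty,b)$. The other arguments are unchanged.

Let $\alpha=1$, and let $W$ be the model potential. We have $\big(g_j'^2-(W-e_j)g_j^2\big)'=-W'g_j^2$. Integrating over each half-line, we get
\[
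g_j'(0)^2+e_jg_j(0)^2=\int_0^{+\infty}g_j^2=\frac{A_-}{A_+}\int_{-\infty}^0g_j^2\,.
\]
Since $g_j$ is normalized, the common value is $A_-/(A_++A_-)$. On $\R_+$, we have $g_j(y)=2\sqrt\pi\,\kappa_{1,j}\Ai(y-e_j)$, which determines $\kappa_{1,j}$. Finally, $h^2\ell^{-2}\sim(A_+h)^{\frac23}$.
\end{proof}

\end{document}
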